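# A short proof of global well-posedness for the mass-conserving Navier–Stokes–Allen–Cahn system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mass-conserving Navier–Stokes–Allen–Cahn system with unmatched densities and viscosities and the Flory–Huggins potential. We give a short proof of the theorem of Giorgini, Grasselli and Wu on the existence, entropy bounds and uniqueness of global strong solutions in two dimensions. We also prove their regularity and separation theorem, and we remove the smallness assumption on the density difference from both. The proof uses the classical Gronwall lemma, a barrier solving a linear ODE, and Hardy's inequality. The same approximation scheme yields global weak solutions in two and three dimensions.

## 1. Introduction

Diffuse Interface models describe a mixture of two incompressible fluids through a velocity $u$ and a phase function $\phi\in[-1,1]$, whose extreme values represent the pure phases. Relaxing the transport of $\phi$ by the nonlocal Allen–Cahn dynamics of [14] preserves the mass of each fluid and gives a second-order equation. In a bounded smooth domain $\Omega\subset\mathbb R^d$, $d=2,3$, this leads to the Navier–Stokes–Allen–Cahn (NSAC) system

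$$
\rho(\phi)(\partial_tu+u\cdot\nabla u)-\operatorname{div}(\nu(\phi)Du)+\nabla P=-\operatorname{div}(\nabla\phi\otimes\nabla\phi),\qquad \operatorname{div}u=0,\tag{1.1}
$$

$$
\dot\phi+\mu+\tfrac12\rho'(\phi)|u|^2=\xi,\qquad \mu=-\Delta\phi+\Psi'(\phi),\qquad \xi=\overline{\Psi'(\phi)+\tfrac12\rho'(\phi)|u|^2},\tag{1.2}
$$

$$
u=0,\quad\partial_{\mathbf n}\phi=0\ \text{ on }\partial\Omega,\qquad (u,\phi)|_{t=0}=(u_0,\phi_0).\tag{1.3}
$$

Here $\dot\phi=\partial_t\phi+u\cdot\nabla\phi$, the bar denotes the mean over $\Omega$, and $Du$ is the symmetric gradient. The density and viscosity satisfy

$$
\rho,\nu\in C^2([-1,1]),\qquad \rho\ge\rho_*>0,\qquad \nu\ge\nu_*>0.
$$

For $0<\theta<\theta_0$, the Flory–Huggins potential is

$$
\Psi(s)=F(s)-\frac{\theta_0}2s^2,\qquad F(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big].
$$

The system conserves $\overline\phi$ and dissipates the energy

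$$
E(u,\phi)=\int_\Omega\tfrac12\rho(\phi)|u|^2+\tfrac12|\nabla\phi|^2+\Psi(\phi)\,dx .
$$

Our aim is a simple proof of the two-dimensional strong well-posedness theorem of Giorgini, Grasselli and Wu [4, Theorem 4.1] and its companion [4, Theorem 4.2]. We also recover the existence of weak solutions [4, Theorem 3.1]. Our theorems carry the same numbers.

The model without mass constraint was introduced by Jiang, Li and Liu [9], who analyzed it for constant viscosity and a polynomial potential. For (1.1)–(1.3), strong solutions are constructed in [4] using an end-point product estimate, a $W^{2,p}$ theory for the Stokes problem with variable viscosity, and two logarithmic Gronwall lemmas. Uniqueness is derived there from entropy bounds, which rely on the Trudinger–Moser inequality and require $\rho'$ to be small. Separation from $\pm1$ comes last, after a further level of energy estimates and an $L^p$ argument with $p\to\infty$.

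Among later contributions, [7] proves instantaneous separation for conserved Allen–Cahn systems without flow. Weak–strong uniqueness for related NSAC systems is discussed in [11], which also reports a conditional result of Grasselli, Hurm and Poiatti. We know of no earlier proof of unconditional uniqueness of strong solutions to (1.1)–(1.3).

Let us describe the three observations that replace the tools listed above.

1. **Existence needs no logarithmic estimate.** We use (1.2) to remove $\Delta\phi$ from the capillary force. All nonlinear terms are then controlled by one integral, and we reach $Y'\le CHY$ with $H\in L^1(0,\infty)$.
2. **Separation can be proved first.** The inequality $-\ln x\ge1-x$ produces an explicit barrier, which gives $1-|\phi|\ge ct$ near $t=0$ for every strong solution. The same barrier lets us construct solutions without regularizing $F$.
3. **The linear rate gives uniqueness.** It implies $F''(\phi)\le C/t$, a singularity that Hardy's inequality absorbs. Applied to time translates, the difference estimate also gives the higher regularity.

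Several ingredients come from earlier work. The functionals $H$ and $X$ of Section 4 and the entropy multiplier $F'''(\phi)$ are those of [4], and discretizing only the velocity follows [4, 9]. Lemma 2.1 combines a device of [5] with the $L^4$ pressure estimate of Gal, Giorgini, Grasselli and Poiatti [3]. Lemma 2.2 is classical (cf. [1, 13]). We prove both. Comparison with ODE solutions is a familiar method for singular potentials [6, 13], and time-weighted uniqueness arguments are known for density-dependent fluids (e.g., [10]). No result of [4] is used.

**Plan of the paper.** Section 2 contains the notation and three lemmas. In Section 3 we construct approximate solutions and, as a by-product, weak solutions. Section 4 proves the main results and does not use Subsection 3.2. Section 5 contains closing comments.

## 2. Preliminaries

### 2.1. Function spaces

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product. Set $H^2_N=\{f\in H^2(\Omega):\partial_{\mathbf n}f=0\}$. Let $H_\sigma$ and $V_\sigma$ be the closures of the solenoidal test fields in $L^2$ and $H^1$. On $V_\sigma$ we have $\|\nabla v\|^2=2\|Dv\|^2$.

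The Stokes operator $A$ has domain $W_\sigma=H^2\cap V_\sigma$, and $\|v\|_{H^2}\le C\|Av\|$ (see [16]). Its eigenvalues are $\lambda_1\le\lambda_2\le\dots$. We denote by $V_n$ the span of its first $n$ eigenfunctions and by $\Pi_n$ the orthogonal projection onto $V_n$.

### 2.2. Analytic tools

For $d=2$ we use the Gagliardo–Nirenberg, Agmon, trace and Brezis–Gallouet [2] inequalities:

$$
\|f\|_{2p}\le C_p\|f\|^{1/p}\|f\|_{H^1}^{1-1/p}\quad(1\le p<\infty),\qquad \|f\|_\infty^2\le C\|f\|\|f\|_{H^2},\tag{2.1}
$$

$$
\|f\|_{L^2(\partial\Omega)}^2\le C\|f\|\|f\|_{H^1},\qquad \|f\|_{L^2(\partial\Omega)}\le C\|f\|_{W^{1,4/3}},\tag{2.2}
$$

$$
\|v\|_\infty^2\le C_0\ln(e+\|Av\|)\qquad\text{for }v\in W_\sigma,\ \|\nabla v\|\le1 .\tag{2.3}
$$

We also use the $W^{2,p}$ estimates for the Neumann Laplacian ($1<p<\infty$), the Aubin–Lions–Simon lemma [15], and Hardy's inequality

$$
\int_0^t\Big(\frac1s\int_0^sf(r)\,dr\Big)^2ds\le4\int_0^tf(s)^2\,ds .\tag{2.4}
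$$

The standard local theory of semilinear equations [8, Sections 3.3 and 3.5], [12, Section 7.1] is needed in the following form.

**(LE)** *Let $B$ be a positive definite self-adjoint operator on a Hilbert space $\mathcal X$, and let $0<\alpha<1$. Let $U\subset D(B^\alpha)$ be open and $N:U\to\mathcal X$ locally Lipschitz. For $z_0\in U\cap D(B)$, the problem $z'+Bz=N(z)$, $z(0)=z_0$, has a maximal solution*

$$
z\in C([0,T_*);D(B))\cap C^1([0,T_*);\mathcal X)\cap C^1((0,T_*);D(B^\alpha)).
$$

*If its range lies in a compact subset of $U$, then $T_*=\infty$.*

The derivatives of $F$ are

$$
F'=\frac\theta2\ln\frac{1+s}{1-s},\quad F''=\frac\theta{1-s^2},\quad F'''=\frac{2\theta s}{(1-s^2)^2},\quad F^{(4)}=\frac{2\theta(1+3s^2)}{(1-s^2)^3}.\tag{2.5}
$$

**Lemma 2.1.** *Let $d=2$, $v\in W_\sigma$, and $\beta\in W^{1,4}(\Omega)$ with $\beta\ge\nu_*$. Then*

$$
(-\operatorname{div}(\beta Dv),Av)\ge\frac{\nu_*}4\|Av\|^2-C\|\nabla\beta\|_4^4\|\nabla v\|^2 .
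$$

*Proof.* Write $Av=-\Delta v+\nabla\pi$ with $\pi\in H^1$ and $\overline\pi=0$. Let $z\in H^2_N$ solve $-\Delta z=\pi^3-\overline{\pi^3}$, so that $\|\nabla z\|_{W^{1,4/3}}\le C\|\pi\|_4^3$. With $\omega=\partial_1v_2-\partial_2v_1$ we have $\Delta v=(-\partial_2\omega,\partial_1\omega)$. Since $Av$ is orthogonal to gradients,

$$
\|\pi\|_4^4=(\nabla\pi,\nabla z)=(\Delta v,\nabla z)=\int_{\partial\Omega}\omega\,(\mathbf n_1\partial_2z-\mathbf n_2\partial_1z)\,dS .
$$

By (2.2), $\|\pi\|_4\le C\|\nabla v\|^{1/2}\|Av\|^{1/2}$. By (2.1), $\|Dv\|_4$ obeys the same bound. Using $(\nabla(\beta\pi),Av)=0$, we obtain

$$
\begin{aligned}
(-\operatorname{div}(\beta Dv),Av)&=\tfrac12(\beta Av,Av)+\tfrac12(\pi\nabla\beta,Av)-(Dv\,\nabla\beta,Av)\\
&\ge\tfrac{\nu_*}2\|Av\|^2-C\|\nabla\beta\|_4\|\nabla v\|^{1/2}\|Av\|^{3/2}.
\end{aligned}
$$

Young's inequality concludes the proof. ∎

**Lemma 2.2.** *Let $\phi\in H^2_N$ satisfy $\|\phi\|_\infty<1$ and $|\overline\phi|\le m<1$. Suppose $-\Delta\phi+F'(\phi)=f+\xi$ with $\xi\in\mathbb R$ and $f\in L^p$, $2\le p<\infty$. Then*

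$$
\|\phi\|_{W^{2,p}}+\|F'(\phi)\|_p+|\xi|\le C_{m,p}(1+\|f\|_p).
$$

*Proof.* Considering separately $|s|\ge\frac{1+m}2$ and $|s|<\frac{1+m}2$, we see that $F'(s)(s-\overline\phi)\ge\frac{1-m}2|F'(s)|-C_m$. Testing with $\phi-\overline\phi$ therefore gives $\|F'(\phi)\|_1\le C(1+\|f\|_1)$. This bounds $\xi=\overline{F'(\phi)}-\overline f$.

Since $F''>0$, testing with $|F'(\phi)|^{p-2}F'(\phi)$ gives $\|F'(\phi)\|_p\le\|f+\xi\|_p$. The Neumann estimate then bounds $\|\phi\|_{W^{2,p}}$. ∎

The next lemma is the key step.

**Lemma 2.3 (Barrier).** *Let $u\in L^\infty(s,T;V_\sigma)$ and $\phi\in L^\infty(s,T;H^2_N)\cap H^1(s,T;L^2)$. Suppose that, almost everywhere,*

$$
|\phi|<1,\qquad \dot\phi-\Delta\phi+F'(\phi)=g,
$$

*and that $k(t)=\exp(2\|g(t)\|_\infty/\theta)$ belongs to $L^1(s,T)$. Then*

$$
1-\|\phi(t)\|_\infty\ge\frac\theta2(t-s)\exp\Big(-\frac\theta2\int_s^tk\Big)\qquad\text{for all }t\in[s,T].
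$$

*Proof.* The assumed regularity makes $\phi$ continuous on $\overline\Omega\times[s,T]$. The solution of $y'=\frac\theta2(1-ky)$, $y(s)=0$, is

$$
y(t)=\frac\theta2\int_s^t\exp\Big(-\frac\theta2\int_r^tk\Big)dr .
$$

It dominates the claimed lower bound. Since $k\ge1$, we have $0<y<1$ for $t>s$. Hence

$$
F'(1-y)-\|g\|_\infty\ge-\tfrac\theta2\ln(ky)\ge\tfrac\theta2(1-ky)=y'.
$$

Put $w=\phi-1+y$. On $\{w>0\}$ the monotonicity of $F'$ gives

$$
\partial_tw+u\cdot\nabla w-\Delta w=g-F'(\phi)+y'\le0 .
$$

Testing with $w^+$ yields $\frac d{dt}\|w^+\|^2\le0$. As $w^+(s)=0$, we get $\phi\le1-y$. Since $F'$ is odd, the same argument applies to $-\phi$. ∎

**Remark 2.4.** Suppose $\phi_n\to\phi$ a.e. and $F'(\phi_n)$ is bounded in $L^r(\Omega\times(0,T))$ for some $r\in(1,\infty)$. Fatou's lemma gives $|\phi|<1$ a.e. Thus $F'(\phi_n)\to F'(\phi)$ a.e., and hence weakly in $L^r$.

## 3. Mass-Conserving NSAC System: Approximate and Weak Solutions

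**Theorem 3.1 (Global weak solution).** *Let $d=2,3$ and $q=4/d$. Let $u_0\in H_\sigma$ and $\phi_0\in H^1$, with $\|\phi_0\|_\infty\le1$ and $|\overline{\phi_0}|<1$. There is a pair $(u,\phi)$ on $[0,\infty)$ with the following properties for every $T>0$.*

*(i) We have $|\phi|<1$ a.e. and*

$$
\begin{gathered}
u\in C_w([0,T];H_\sigma)\cap L^2(0,T;V_\sigma),\qquad \phi\in C_w([0,T];H^1)\cap L^q(0,T;H^2_N),\\
\partial_t\phi,\ \mu,\ F'(\phi)\in L^q(0,T;L^2).
\end{gathered}
$$

*(ii) Equation (1.2) holds a.e. and the initial values are attained. For $v\in V_\sigma$ and $\eta\in C^1([0,T])$ with $\eta(T)=0$,*

$$
\begin{aligned}
\int_0^T\Big[\big(\rho(\phi)u\cdot\nabla u-\rho'(\phi)\partial_t\phi\,u,v\big)&+\big(\nu(\phi)Du-\nabla\phi\otimes\nabla\phi,\nabla v\big)\Big]\eta\,dt\\
&=\int_0^T(\rho(\phi)u,v)\eta'\,dt+(\rho(\phi_0)u_0,v)\eta(0).
\end{aligned}
$$

*(iii) For all $t\ge0$,*

$$
E(u(t),\phi(t))+\int_0^t\!\!\int_\Omega\nu(\phi)|Du|^2+|\dot\phi|^2\,dx\,ds\le E(u_0,\phi_0).
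$$

### 3.1. The approximating problem

We keep (1.2) unchanged, seek $u(t)\in V_n$, and replace (1.1) by

$$
(\rho(\phi)(\partial_tu+u\cdot\nabla u),v)+(\nu(\phi)Du,Dv)=(\nabla\phi\otimes\nabla\phi,\nabla v)\qquad\forall v\in V_n .\tag{3.1}
$$

It is convenient to write (1.2) as

$$
\dot\phi-\Delta\phi+F'(\phi)=g,\qquad g=\theta_0\phi-\tfrac12\rho'(\phi)|u|^2+\xi .\tag{3.2}
$$

The initial data are $\Pi_nu_0$ and a function $\phi_{0n}\in H^2_N$ with $\|\phi_{0n}\|_\infty<1$ and $|\overline{\phi_{0n}}|\le|\overline{\phi_0}|$.

**Local solutions.** Take $\mathcal X=V_n\times L^2$, $B=\operatorname{diag}(I,I-\Delta)$ with domain $V_n\times H^2_N$, and $\alpha=7/8$. Then $D(B^\alpha)\hookrightarrow V_n\times H^{7/4}$, and $H^{7/4}\hookrightarrow H^1\cap C(\overline\Omega)$. Thus $U=\{\|\phi\|_\infty<1\}$ is open in $D(B^\alpha)$.

Since $\rho\ge\rho_*$, we can solve (3.1) for $\partial_tu$. All resulting nonlinearities are locally Lipschitz from $U$ to $\mathcal X$, so (LE) gives a solution on a maximal interval $[0,T_*)$.

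**Basic estimates.** Integrating (1.2) gives $\overline{\partial_t\phi}=\overline{\dot\phi}=0$. Gradients are orthogonal to $V_\sigma$, so for $v\in V_\sigma$

$$
(\nabla\phi\otimes\nabla\phi,\nabla v)=(\mu\nabla\phi,v)=-\big((\dot\phi+\tfrac12\rho'(\phi)|u|^2)\nabla\phi,v\big).\tag{3.3}
$$

Test (3.1) with $u$ and (1.2) with $\dot\phi$, and add. The terms $(\mu\nabla\phi,u)$ and $\frac12(\rho'(\phi)\dot\phi,|u|^2)$ each occur twice with opposite signs, which leaves

$$
\frac d{dt}E(u,\phi)+\int_\Omega\nu(\phi)|Du|^2dx+\|\dot\phi\|^2=0 .\tag{3.4}
$$

Lemma 2.2 gives, with constants independent of $n$,

$$
\|\phi\|_{W^{2,p}}+\|F'(\phi)\|_p+|\xi|\le C_p\big(1+\|\dot\phi\|_p+\|u\|_{2p}^2\big),\qquad 2\le p<\infty .\tag{3.5}
$$

For $t>0$, the regularity in (LE) allows us to differentiate (3.2) in time in $(H^1)'$ and test with $\partial_t\phi$. Using $F''>0$ and $\overline{\partial_t\phi}=0$, we get

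$$
\frac12\frac d{dt}\|\partial_t\phi\|^2+\|\nabla\partial_t\phi\|^2\le C\int_\Omega(1+|u|^2)|\partial_t\phi|^2+(|u|+|\nabla\phi|)|\partial_tu||\partial_t\phi|\,dx.\tag{3.6}
$$

**Global solutions.** Suppose $T_*<\infty$. By (3.4), (3.1) and the equivalence of norms on $V_n$,

$$
\|\nabla\phi\|+\|u\|_\infty+\|\partial_tu\|_\infty\le C_n .
$$

Then (3.6) bounds $\|\partial_t\phi\|$ on $[0,T_*)$, and (3.5) bounds $\|\phi\|_{H^2}$ and $\xi$. Hence $g$ is bounded, and Lemma 2.3 keeps $\|\phi(t)\|_\infty$ away from $1$ as $t\to T_*$. The trajectory therefore lies in a compact subset of $U$, a contradiction. So $T_*=\infty$.

### 3.2. Proof of Theorem 3.1

Let $(u_n,\phi_n)$ be the approximate solution with $\phi_{0n}=(1-\frac1n)e^{\Delta/n}\phi_0$, where $e^{t\Delta}$ is the Neumann heat semigroup. The initial energies converge to $E(u_0,\phi_0)$.

**Compactness of the phase function.** Recall the Gagliardo–Nirenberg inequalities

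$$
\|u\|_4^2\le C\|u\|^{2-d/2}\|\nabla u\|^{d/2},\qquad \|\nabla\phi\|_4^2\le C\|\phi\|_\infty\|\phi\|_{H^2}.
$$

The first, with (3.4) and (3.5), bounds $\|u_n\|_4^2$, $\|\phi_n\|_{H^2}$ and $\|F'(\phi_n)\|$ in $L^q(0,T)$. The second then bounds $u_n\cdot\nabla\phi_n$, and hence $\partial_t\phi_n$, in $L^q(0,T;L^2)$. Also, $\phi_n$ is bounded in $L^\infty(0,T;H^1)$. Along a subsequence, $\phi_n\to\phi$ a.e. and in $C([0,T];L^2)\cap L^2(0,T;H^1)$ for every $T$, with $\phi\in C_w([0,T];H^1)$.

**Compactness of the velocity.** For $v\in V_j$ and $n\ge j$, equation (3.1) reads

$$
\begin{aligned}
\frac d{dt}(\rho(\phi_n)u_n,v)={}&(\rho'(\phi_n)\dot\phi_nu_n,v)\\
&+\big(\rho(\phi_n)u_n\otimes u_n-\nu(\phi_n)Du_n+\nabla\phi_n\otimes\nabla\phi_n,\nabla v\big).
\end{aligned}\tag{3.7}
$$

By (3.4), the right side is bounded in $L^2(0,T)$. By the Arzelà–Ascoli theorem and a diagonal extraction, $(\rho(\phi_n)u_n,v)$ converges locally uniformly to a continuous function $\ell_v$ for every $v\in\bigcup_jV_j$.

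Any weak cluster point $w\in H_\sigma$ of $u_n(t)$ satisfies $(\rho(\phi(t))w,v)=\ell_v(t)$ for these $v$. This determines $w$, because $\rho\ge\rho_*$. Thus $u_n(t)\rightharpoonup u(t)$ for every $t$. The same argument applied to $u(t_i)$, $t_i\to t$, proves weak continuity. Finally,

$$
\|u_n-u\|^2\le\|\Pi_j(u_n-u)\|^2+\lambda_{j+1}^{-1}\|\nabla(u_n-u)\|^2 .
$$

Integrating and letting first $n$ and then $j$ tend to infinity gives $u_n\to u$ in $L^2(0,T;L^2)$.

**Passage to the limit.** These convergences and Remark 2.4 let us pass to the limit in (1.2), and in (3.7) integrated against $\eta$. Integrating the term $\rho(\phi)u\otimes u$ by parts gives (ii) for $v\in\bigcup_jV_j$. It extends to $V_\sigma$ by density, since $u\in L^4(0,T;L^3)$, $\partial_t\phi\in L^{4/3}(0,T;L^2)$ and $\nabla\phi\in L^2(0,T;L^4)$. Weak lower semicontinuity in the integrated form of (3.4) gives (iii). ∎

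## 4. Mass-Conserving NSAC System: Strong Solutions

From now on $d=2$. A *strong solution* is a pair $(u,\phi)$ with $|\phi|<1$ a.e. that satisfies (1.1)–(1.3) almost everywhere, for some pressure $P$, and such that

$$
\begin{aligned}
u&\in L^\infty(0,T;V_\sigma)\cap L^2(0,T;H^2)\cap H^1(0,T;H_\sigma),\\
\phi&\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,p}),\\
\partial_t\phi&\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
F'(\phi)&\in L^\infty(0,T;L^2)\cap L^2(0,T;L^p)
\end{aligned}\tag{4.1}
$$

for all $T>0$ and $p\in(2,\infty)$.

**Theorem 4.1 (Global strong solution in 2D).** *Let $u_0\in V_\sigma$ and $\phi_0\in H^2_N$, with $\|\phi_0\|_\infty\le1$, $|\overline{\phi_0}|<1$ and $F'(\phi_0)\in L^2$.*

*(1) Problem (1.1)–(1.3) has exactly one global strong solution.*

*(2) If also $F''(\phi_0)\in L^1$, then for all $T>0$ and all $p,q\in(1,\infty)$ with $\frac1p+\frac1q=1$,*

$$
F''(\phi)\in L^\infty(0,T;L^1)\cap L^q(0,T;L^p),\qquad F''(\phi)^2\ln(1+F''(\phi))\in L^1(\Omega\times(0,T)).
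$$

**Theorem 4.2 (Separation and propagation of regularity).** *For the solution of Theorem 4.1(1), there is $c>0$ such that*

$$
|\phi(x,t)|\le1-c\min\{t,1\}\qquad\text{for all }x\in\overline\Omega,\ t\ge0 .
$$

*Moreover, for $0<\zeta<T$,*

$$
\partial_tu\in L^\infty(\zeta,T;H_\sigma)\cap L^2(\zeta,T;V_\sigma),\qquad \partial_t\phi\in L^\infty(\zeta,T;H^1)\cap L^2(\zeta,T;H^2).
$$

**Remark 4.3.** In [4], part (2) and Theorem 4.2 require $\|\rho'\|_{L^\infty}\le\eta_1$, for a threshold $\eta_1$ depending on the data. Uniqueness is proved there only among solutions satisfying the last bound in (2). The statements above contain those of [4], with $\eta_1$ arbitrary.

### 4.1. Proof of Theorem 4.1

**Higher-order estimates.** Let $(u,\phi)$ be the approximate solution with $\phi_{0n}=(1-\frac1n)\phi_0$. Constants in this step are independent of $n$ and $t$. Define

$$
H=\int_\Omega\nu(\phi)|Du|^2dx+\|\partial_t\phi\|^2,\qquad Y=1+H,\qquad Z=\|Au\|^2+\|\nabla\partial_t\phi\|^2,
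$$

$$
a=|u|+|\nabla\phi|,\qquad b=|\nabla u|+|\partial_t\phi|+a|u|,\qquad R=\int_\Omega(a^2+b)\,b^2\,dx .
$$

Since $|F'(\phi_{0n})|\le|F'(\phi_0)|$, equation (1.2) at $t=0$ gives $Y(0)\le C$. By (3.4), $\|a\|\le C$.

We first estimate $R$. By (2.1) and (3.5),

$$
\|a\|_4^2\le C(\|\nabla u\|+\|\phi\|_{H^2})\le C\big(Y^{1/2}+\|a\|_4\|u\|_4\big)\le C\big(Y^{1/2}+\|a\|_4Y^{1/4}\big).
$$

Hence $\|a\|_4^4\le CY$. Since $\|u\|^2\le C\min\{1,H\}$, it follows that $\|a\|_4^4\|u\|^2\le CH$. The two inequalities in (2.1) now give

$$
\|au\|^4\le\|a\|_4^4\|u\|_4^4\le CH\|\nabla u\|^2,\qquad \|au\|_4^4\le\|a\|_4^4\|u\|_\infty^4\le CH\|Au\|^2 .\tag{4.2}
$$

Recalling $\overline{\partial_t\phi}=0$, we deduce $\|b\|^2\le CH$ and $\|b\|_4^4\le CHZ$. Therefore

$$
R\le(\|a\|_4^2+\|b\|)\|b\|_4^2\le C(HYZ)^{1/2}.\tag{4.3}
$$

The first bound in (4.2) also gives $H\le C(\|\nabla u\|^2+\|\dot\phi\|^2+H^{1/2}\|\nabla u\|)$. By Young's inequality and (3.4),

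$$
\int_0^\infty H\,dt\le C .\tag{4.4}
$$

By (3.3), equation (3.1) has the form

$$
\big(\rho(\phi)\partial_tu-\operatorname{div}(\nu(\phi)Du),v\big)=(f,v)\qquad\forall v\in V_n,
$$

where

$$
f=-\rho(\phi)u\cdot\nabla u-(\dot\phi+\tfrac12\rho'(\phi)|u|^2)\nabla\phi,\qquad |f|\le Cab .
$$

Take $v=\partial_tu$ and add (3.6). Since $|\nu'(\phi)\partial_t\phi||Du|^2\le Cb^3$, we obtain

$$
\tfrac12H'+\rho_*\|\partial_tu\|^2+\|\nabla\partial_t\phi\|^2\le C\big(H+R+R^{1/2}\|\partial_tu\|\big).
$$

Next take $v=Au\in V_n$. Lemma 2.1 with $\beta=\nu(\phi)$ gives

$$
\|Au\|^2\le C\big(\|\partial_tu\|^2+R+HY\big).
$$

Add a small multiple of this inequality to the previous one. By (4.3) and Young's inequality,

$$
Y'+c\big(\|\partial_tu\|^2+Z\big)\le CHY .
$$

Gronwall's lemma and (4.4) yield

$$
\sup_{t\ge0}Y+\int_0^\infty\|\partial_tu\|^2+Z\,dt\le C .\tag{4.5}
$$

By (3.5) with $p=2$, the quantities $\|\phi\|_{H^2}$, $\|F'(\phi)\|$ and $|\xi|$ are uniformly bounded. Using (3.5) again, with $H^1\hookrightarrow L^{2p}$,

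$$
\|\phi\|_{W^{2,p}}+\|F'(\phi)\|_p\le C_p(1+\|\nabla\partial_t\phi\|).
$$

The approximate solutions are thus bounded in all the spaces in (4.1).

**Existence of global strong solutions.** We restore the index $n$. A subsequence converges weakly or weakly-$*$ in these spaces. By the Aubin–Lions–Simon lemma, for every $T$,

$$
u_n\to u\ \text{ in }C([0,T];L^4),\qquad \phi_n\to\phi\ \text{ in }C([0,T];W^{1,4}).
$$

In particular, $\phi_n\to\phi$ uniformly on $\overline\Omega\times[0,T]$. Remark 2.4 gives $|\phi|<1$ a.e. and identifies the limits of $F'(\phi_n)$ and $\xi_n$. Each remaining term of (1.2) and (3.1) contains at most one factor that converges only weakly, so it passes to the limit.

All terms of (1.1) other than $\nabla P$ belong to $L^2(0,T;L^2)$. The density of $\bigcup_nV_n$ in $H_\sigma$ and the Helmholtz decomposition then provide $P\in L^2(0,T;H^1)$. We have obtained a strong solution, which in addition satisfies

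$$
u\in L^2(0,\infty;W_\sigma)\cap H^1(0,\infty;H_\sigma),\qquad \xi\in L^\infty(0,\infty).\tag{4.6}
$$

**Separation at a linear rate.** Now let $(u,\phi)$ be *any* strong solution and let $I=(0,T)$. If (4.6) holds, we also allow $I=(0,\infty)$. In both cases $\xi\in L^\infty(I)$, so the function $g$ in (3.2) satisfies

$$
G(t):=\|g(t)\|_\infty\le C(1+\|u(t)\|_\infty^2).
$$

We claim that, for every $\gamma>0$,

$$
e^{\gamma G(t)}\le C_\gamma(1+\|Au(t)\|)\qquad\text{for a.e. }t\in I .\tag{4.7}
$$

We use the standard splitting of $u$ into a smooth part and a small part. For $v_j=u-\Pi_ju$, dominated convergence gives

$$
\sup_I\|\nabla v_j\|^2\le\|\nabla v_j(0)\|^2+2\int_I\|Av_j\|\|\partial_tv_j\|\,dt\longrightarrow0\qquad(j\to\infty).
$$

Given $\varepsilon>0$, fix $j$ with $\sup_I\|\nabla v_j\|\le\varepsilon$ and apply (2.3) to $v_j/\varepsilon$. We find

$$
\|u\|_\infty^2\le2\|\Pi_ju\|_\infty^2+2\|v_j\|_\infty^2\le C_j+2C_0\varepsilon^2\ln(e+\|Au\|/\varepsilon).
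$$

Choosing $\varepsilon$ small in terms of $\gamma$ proves (4.7).

In particular, $e^{2G/\theta}\in L^1(0,T)$. Lemma 2.3 with $s=0$ and (2.5) give

$$
1-\|\phi(t)\|_\infty\ge c_Tt,\qquad \|F''(\phi(t))\|_\infty\le\frac{C_T}t,\qquad 0<t\le T .\tag{4.8}
$$

**Uniqueness of strong solutions.** Let $(u_i,\phi_i)$, $i=1,2$, be strong solutions with $\overline{\phi_1}=\overline{\phi_2}$. Set $u=u_1-u_2$, $\phi=\phi_1-\phi_2$, and

$$
X=\int_\Omega\rho(\phi_1)|u|^2+|\nabla\phi|^2\,dx,
$$

$$
M=1+\sum_{i=1}^2\big(\|u_i\|_{H^2}^2+\|\partial_tu_i\|^2+\|\phi_i\|_{W^{2,4}}^2+\|\partial_t\phi_i\|_{H^1}^2\big).
$$

By (4.1), $M\in L^1(0,T)$. Subtracting the equations, and testing the momentum equation with $u$, we get

$$
\partial_t\phi-\Delta\phi+F'(\phi_1)-F'(\phi_2)=h+\xi_1-\xi_2,\tag{4.9}
$$

$$
\frac12\frac d{dt}\int_\Omega\rho(\phi_1)|u|^2dx+\int_\Omega\nu(\phi_1)|Du|^2dx=(r,u)+(S,\nabla u)-(\rho(\phi_1)u_1\cdot\nabla u,u),\tag{4.10}
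$$

where

$$
\begin{aligned}
h&=\theta_0\phi-u_1\cdot\nabla\phi-u\cdot\nabla\phi_2-\tfrac12\big(\rho'(\phi_1)|u_1|^2-\rho'(\phi_2)|u_2|^2\big),\\
r&=\tfrac12\rho'(\phi_1)\partial_t\phi_1\,u-\rho(\phi_1)u\cdot\nabla u_2-(\rho(\phi_1)-\rho(\phi_2))(\partial_tu_2+u_2\cdot\nabla u_2),\\
S&=\nabla\phi_1\otimes\nabla\phi+\nabla\phi\otimes\nabla\phi_2-(\nu(\phi_1)-\nu(\phi_2))Du_2 .
\end{aligned}
$$

Hölder's inequality gives

$$
\begin{aligned}
\|h\|&\le C(1+\|u_1\|_8^2)\|\phi\|_4+C(\|u_1\|_\infty+\|u_2\|_\infty+\|\nabla\phi_2\|_\infty)X^{1/2},\\
\|r\|_{4/3}&\le C(\|\partial_t\phi_1\|_4+\|\nabla u_2\|_4)\|u\|+C(\|\partial_tu_2\|+\|u_2\|_\infty\|\nabla u_2\|)\|\phi\|_4,\\
\|S\|&\le(\|\nabla\phi_1\|_\infty+\|\nabla\phi_2\|_\infty)\|\nabla\phi\|+C\|\nabla u_2\|_4\|\phi\|_4 .
\end{aligned}
$$

Since $\overline\phi=0$, we have $\|\phi\|_4\le CX^{1/2}$. As $u_i\in L^\infty(0,T;V_\sigma)$, each of these three norms is at most $C(MX)^{1/2}$. The right side of (4.10) is therefore at most $C(MX)^{1/2}\|\nabla u\|$. Adding (4.9) tested with $-\Delta\phi$, we arrive at

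$$
X'+c\big(\|\nabla u\|^2+\|\Delta\phi\|^2\big)\le CMX+2\|F'(\phi_1)-F'(\phi_2)\|^2 .\tag{4.11}
$$

Suppose now that the initial data coincide. Test (4.9) with $\phi$. The monotonicity of $F'$ gives $\frac12\frac d{dt}\|\phi\|^2\le\|h\|\|\phi\|$, so $\|\phi(t)\|\le\int_0^t\|h\|\,ds$. By (4.8), applied to both solutions,

$$
\|F'(\phi_1(t))-F'(\phi_2(t))\|\le\frac Ct\int_0^t\|h\|\,ds .
$$

Hardy's inequality (2.4) implies

$$
\int_0^t\|F'(\phi_1)-F'(\phi_2)\|^2ds\le C\int_0^t\|h\|^2ds\le C\int_0^tMX\,ds .
$$

Integrating (4.11) gives $X(t)\le C\int_0^tMX\,ds$ on $[0,T]$. Hence $X\equiv0$, which completes the proof of (1).

**Entropy bounds.** Assume $F''(\phi_0)\in L^1$. For $0<\kappa<1$, the function $\Phi(s)=F''(\kappa s)$ is smooth and convex on $[-1,1]$. By (2.5),

$$
0<\Phi\le F'',\qquad \Phi'F'\ge0,\qquad |\Phi'|\le|F'''|\le2\theta e^{4|F'|/\theta}.
$$

Distinguishing the cases $|F'(\phi)|\ge2G$ and $|F'(\phi)|<2G$, we obtain

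$$
\Phi'(\phi)g\le\tfrac12\Phi'(\phi)F'(\phi)+2\theta Ge^{8G/\theta}.
$$

Testing (3.2) with $\Phi'(\phi)$ therefore gives

$$
\frac d{dt}\int_\Omega\Phi(\phi)\,dx+\int_\Omega\Phi''(\phi)|\nabla\phi|^2+\tfrac12\Phi'(\phi)F'(\phi)\,dx\le2\theta|\Omega|Ge^{8G/\theta}.
$$

The right side belongs to $L^1(0,T)$ by (4.7). Integrate in time and let $\kappa\uparrow1$. Fatou's lemma yields

$$
\sup_{t\le T}\|F''(\phi(t))\|_1+\int_0^T\!\!\int_\Omega F^{(4)}(\phi)|\nabla\phi|^2+F'''(\phi)F'(\phi)\,dx\,dt<\infty .\tag{4.12}
$$

For $\frac12\le|s|<1$, (2.5) gives $(F'')^2\le\theta|F'''|$ and $\ln(1+F'')\le C|F'|$. Thus $(F'')^2\ln(1+F'')\le C(1+F'''F')$ on $(-1,1)$, and the logarithmic bound follows.

Finally, $\psi=F''(\phi)^{1/2}$ belongs to $H^1$ for $t>0$ by (4.8), and $|\nabla\psi|^2\le F^{(4)}(\phi)|\nabla\phi|^2$. Hence (4.12) gives $\psi\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. For conjugate exponents $p,q$, (2.1) implies

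$$
\|F''(\phi)\|_p^q=\|\psi\|_{2p}^{2q}\le C\|\psi\|^{2q/p}\|\psi\|_{H^1}^2\in L^1(0,T).
$$

This proves (2). ∎

### 4.2. Proof of Theorem 4.2

**Uniform separation.** By uniqueness, the solution satisfies (4.6), so (4.7) holds on $(0,\infty)$. The integrals of $e^{2G/\theta}$ over intervals of length at most one are therefore uniformly bounded. Lemma 2.3 with $s=\max\{t-1,0\}$ gives

$$
1-\|\phi(t)\|_\infty\ge c\min\{t,1\}.
$$

The bound holds at every point because $\phi$ is continuous.

**Regularity of the time derivatives.** For $0<\tau<1$, write $\delta_\tau f=f(\cdot+\tau)-f$. Apply (4.11) to the two strong solutions $(u,\phi)(\cdot+\tau)$ and $(u,\phi)$. The constants and $\|M\|_{L^1(0,T)}$ are bounded independently of $\tau$.

On $[\zeta/2,T]$, separation bounds the last term of (4.11) by $C_\zeta X$. Apply Gronwall's lemma from a time $s\in(\zeta/2,\zeta)$ and average over $s$. This gives

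$$
\sup_{[\zeta,T]}\big(\|\delta_\tau u\|^2+\|\nabla\delta_\tau\phi\|^2\big)+\int_\zeta^T\|\nabla\delta_\tau u\|^2+\|\Delta\delta_\tau\phi\|^2dt\le C\int_{\zeta/2}^\zeta X\,ds\le C\tau^2 .
$$

The last inequality holds because $\partial_tu$ and $\nabla\partial_t\phi$ belong to $L^2(0,T+1;L^2)$. Divide by $\tau^2$ and let $\tau\to0$. Since $\delta_\tau\phi\in H^2_N$ has zero mean, the asserted regularity follows. ∎

## 5. Conclusions and Future Developments

In two dimensions, strong solutions of (1.1)–(1.3) exist globally, are unique, and leave the pure phases at least linearly in time, for any density difference. Theorem 4.1 also answers two questions raised in [4, Section 6]: the entropy bounds need no smallness of the data or parameters, and uniqueness does not depend on those bounds.

Two matters are not addressed here.

- Through the index $j$ in the proof of (4.7), our separation constant depends on the initial datum and not only on its norms. If $\rho'$ is small in terms of those norms, the splitting is unnecessary and this extra dependence disappears. It would be useful to remove it in general.
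- The results of [4] on the inviscid Euler–Allen–Cahn system and on conditional uniqueness of weak solutions are separate from the theorems above, and we have not reconsidered them.
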